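\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathsf H}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{res}}

\title{Nested sets and Hankel cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper deals with the residue theory of a hyperplane arrangement for multivalued integrands. Its aim is to extend the duality theorem of De Concini and Procesi \cite{DP} to arbitrary local systems and arbitrary complex exponents.

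Let $\Delta$ be a finite set of linear forms defining an essential arrangement in an $r$-dimensional complex space, with complement $\A_\Delta$. In \cite{DP} a torus $c_\M\subset\A_\Delta$ is attached to each proper maximal nested set $\M$. The main theorem there says that these tori are the basis of $H_r(\A_\Delta,\Z)$ dual to the logarithmic forms $\omega_\M$ of the no broken circuit bases. If the forms are multiplied by
$$\Phi=\prod_{\alpha\in\Delta}\alpha^{-\lambda_\alpha},\qquad\lambda_\alpha\in\C,$$
the tori in general cease to be cycles. For $r=1$ the remedy is Hankel's. One inserts an exponential and opens the circle into a loop coming from $-\infty$, obtaining
\begin{equation}\label{hankel}
\frac1{2\pi i}\int e^{s}s^{-\lambda}\,\frac{ds}s=\frac1{\Gamma(1+\lambda)}.
\end{equation}
We show that this remedy works for every complex arrangement.

There are three sections, and the rest of the present one fixes the language. In Section 2 we open each torus $c_\M$ into a cube $h_\M$, which depends on a regular linear form $\xi$. We prove first that, for \emph{every} local system, these cubes give a basis of the homology of $\A_\Delta$ relative to the region $\Re\xi<0$. Next we prove that the matrix of the periods $(2\pi i)^{-r}\int_{h_\M}e^\xi\Phi\,\omega_\N$ is the identity at $\lambda=0$, and that for all $\lambda$ its determinant is an explicit monomial divided by an explicit product of Gamma functions. Thus the theorem of \cite{DP} is the case $\lambda=0$ of a duality which holds exactly when no irreducible subset of $\Delta$ has a negative integer as its total exponent (Theorem \ref{main}). In Section 3 we show that the formula of \cite{DP} for the Jeffrey--Kirwan cycle remains true for all complex exponents, with $h_\M$ in place of $c_\M$.

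\subsection{Notations}
Let $U$ be a complex vector space of dimension $r$, and let $\Delta=\{\alpha_1<\alpha_2<\cdots\}$ be a finite ordered set of nonzero, pairwise non proportional vectors spanning $U$. We read vectors of $U$ as functions on $U^*$, so that $\A_\Delta\subset U^*$.

For $S\subset\Delta$ write $U_S$ for its span and $\lambda_S=\sum_{\alpha\in S}\lambda_\alpha$. The set $S$ is \emph{complete} if $S=U_S\cap\Delta$, and its \emph{rank} is $\dim U_S$. A nonempty complete set is \emph{irreducible} if it is not the union of two nonempty subsets whose spans form a direct sum. A \emph{wall} is a complete set of rank $r-1$. A vector $\xi\in U$ is \emph{regular} if it lies in the span of no wall. A complete set $S$ gives two smaller arrangements: $S$ itself in $U_S^*$, and the arrangement $\Delta/S$ cut by $\Delta\setminus S$ on $S^\perp$.

For an ordered subset $\sigma$ of $\Delta$, let $\omega_\sigma$ be the wedge product of the forms $d\log\gamma$, $\gamma\in\sigma$. Let $\OO_\Delta$ be the span of the $\omega_\sigma$ with $\sigma$ a basis of $U$, and let $\mu(\Delta)=\dim\OO_\Delta$. Denote by $\mathfrak m$ the M\"obius function of the lattice of complete sets. For $S$ complete of rank $k\ge1$ and any $\alpha\in S$ we have (cf.\ \cite{OT})
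\begin{equation}\label{mob}
\mu(\Delta/S)=(-1)^{r-k}\mathfrak m(S,\Delta),\qquad
\beta(S):=(-1)^{k-1}\!\!\sum_{T\subset S,\ \alpha\notin T}\!\!\mathfrak m(\emptyset,T).
\end{equation}
Here $\beta(S)$ is Crapo's invariant, the absolute value of the Euler characteristic of $\A_S\cap\{\alpha=1\}$. It is positive if and only if $S$ is irreducible \cite{Cr}. We set
$$d_S=\beta(S)\,\mu(\Delta/S).$$

\subsection{Nested sets and flags}
To an ordered basis $\gamma_1,\dots,\gamma_r$ taken from $\Delta$ corresponds the flag $A_k=\Delta\cap\langle\gamma_k,\dots,\gamma_r\rangle$, with $A_{r+1}=\emptyset$. The basis is a \emph{no broken circuit basis} if $\gamma_k=\min A_k$ for all $k$. The forms of these bases are a basis of $\OO_\Delta$ \cite{OT}. By \cite{DP}, taking the irreducible components of the $A_k$ identifies the no broken circuit bases with the set $\mathcal M(\Delta)$ of proper maximal nested sets. The reader may take this as the definition of $\mathcal M(\Delta)$. For $\M\in\mathcal M(\Delta)$ we write $\omega_\M$ for the form of its basis. The class $c_\M$ is that of the torus $|\gamma_k|=\varepsilon^k$, with $\varepsilon$ small, oriented by the order of the $\gamma_k$.

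Let $\W$ be the set of walls not containing $\alpha_1$. Every no broken circuit basis consists of $\alpha_1$ followed by a no broken circuit basis of some $A\in\W$, and conversely. Hence
\begin{equation}\label{rec}
\mathcal M(\Delta)=\bigsqcup_{A\in\W}\mathcal M(A),\quad
\OO_\Delta=\bigoplus_{A\in\W}d\log\alpha_1\wedge\OO_A,\quad
\mu(\Delta)=\sum_{A\in\W}\mu(A).
\end{equation}

Given $\M$ and a regular $\xi$, write $\xi=\sum_kt_k\gamma_k$. All the $t_k$ are nonzero. For $\alpha\in A_k\setminus A_{k+1}$ let $a_\alpha\ne0$ be the coefficient of $\gamma_k$ in $\alpha$. Put $b_k=\lambda_{A_k}-\lambda_{A_{k+1}}$ and
$$\kappa_\M=\prod_{k=1}^rt_k^{\,b_k}\prod_{\alpha\in\Delta}a_\alpha^{-\lambda_\alpha}.$$
The arguments of the $t_k$ and of the $a_\alpha$ are always taken in $(-\pi,\pi]$.

\subsection{Twisted cycles}
Set $\A^-_\xi=\{u\in\A_\Delta\mid\Re\xi(u)<0\}$. By homogeneity this set retracts by deformation onto the affine section $\A_\Delta\cap\{\xi=-1\}$. A \emph{cube} is a piecewise smooth map
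$$h:([0,1]^r,\partial[0,1]^r)\longrightarrow(\A_\Delta,\A_\xi^-).$$
If $\LL$ is a local system of abelian groups on $\A_\Delta$, we write $\LL(h)$ for the group of sections of $h^*\LL$, which is a copy of the stalk of $\LL$. The cube defines a map $\LL(h)\to H_r(\A_\Delta,\A^-_\xi;\LL)$.

Let $\LL_\lambda$ be the local system spanned by the branches of $\Phi$. A cube on which determinations of all the $\log\alpha$ have been chosen gives a class with coefficients in $\LL_\lambda$, for every $\lambda$. Given a relative cycle $h$ with these coefficients, let $\hat h$ be the closed chain obtained by adding to $h$ the cone $[1,\infty)\cdot\partial h$. For an algebraic $r$-form $\psi$ on $\A_\Delta$ put
$$\langle h,\psi\rangle_\xi=\frac1{(2\pi i)^r}\int_{\hat h}e^\xi\,\Phi\,\psi .$$
The integrand decays exponentially on the cone. So the integral converges, and by Stokes' theorem it depends only on the class of $h$. For a cube it is entire in $\lambda$. The same chain $h$ is a relative cycle for all vectors near $\xi$, and the integral is holomorphic in $\xi$.

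\subsection{Earlier work}
For $\lambda=0$, the duality between flags and no broken circuit bases goes back to Szenes \cite{Sz}. Its use for the Jeffrey--Kirwan residue is due to Brion, Szenes and Vergne \cite{BV,SzV}.

For general $\lambda$, exact determinant formulas are known for \emph{real} arrangements, where the chambers serve as cycles. They are due to Varchenko \cite{Va} and Douai--Terao \cite{DT}, and, with an exponential factor, to Markov--Tarasov--Varchenko \cite{MTV}. For complex varieties, Loeser--Sabbah \cite{LS} and Saito--Terasoma \cite{ST} compute period determinants up to a factor which is periodic in $\lambda$, or which lies in the fields of definition. Hankel contours are used in \cite{MH} to construct cycles for GKZ systems. On the topological side, Dimca--Papadima \cite{DiP} and Randell \cite{Ra} proved that $\A_\Delta$ is obtained from a generic section by attaching $\mu(\Delta)$ cells, and Yoshinaga \cite{Yo} described the cells when $\Delta$ is real.

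As far as we know, the following are new: the basis deforming the tori $c_\M$ for an arbitrary complex arrangement, the exact determinant in this generality, and the formula of Section 3.

\section{A basis for twisted homology}

Fix a regular vector $\xi$. We argue by induction on $r$, using the Lefschetz pencil of the forms $\xi_x=\xi+x\alpha_1$, $x\in\C$.

Let $K=\ker\alpha_1$ and $E=\{\alpha_1=1\}$, and put $E^\circ=E\cap\A_\Delta$. We identify $\A_\Delta$ with $\C^*\times E^\circ$ by $u=zy$. If $f$ is the restriction of $-\xi$ to $E$, then
$$\xi_x(zy)=z\,(x-f(y)).$$
The vertices of the affine arrangement in $E$ are the points $v_A$, $A\in\W$, where $v_A\in E$ vanishes on $A$. Restriction identifies $K$ with $U_A^*$, so that $\A_A\subset K$. Write
$$\xi=t_A\alpha_1+\xi_A,\qquad\xi_A\in U_A,\qquad x_A=-t_A=f(v_A).$$
Then $\xi_A$ is regular for $A$, since otherwise $\xi$ would lie in the span of $r-1$ elements of $\Delta$. For the same reason $f$ is nonconstant on every edge (intersection of hyperplanes) of positive dimension in $E$. The vector $\xi_x$ is regular exactly when $x$ is outside $\Sigma=\{x_A\mid A\in\W\}$. Different walls may give the same point of $\Sigma$.

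\begin{lemma}\label{iso}
1) The map $f:E^\circ\to\C$ is a locally trivial fibration over $\C\setminus\Sigma$.

2) Let $x(\tau)$ be a smooth path in $\C\setminus\Sigma$, contained in an open set $W$. There is an isotopy $\Psi_\tau$ of $\A_\Delta$ which preserves $\C^*\times f^{-1}(W)$ and satisfies $\xi_{x(\tau)}\circ\Psi_\tau=\xi_{x(0)}$.
\end{lemma}

\begin{proof}
For each edge of positive dimension choose a vector parallel to it on which $df=1$. Near a point of $E$ which is not a vertex, the vector chosen for the smallest edge through that point is tangent to all nearby hyperplanes. A partition of unity gives a \emph{bounded} smooth vector field $\vartheta$ on $E$ minus the vertices, tangent to all hyperplanes and with $df(\vartheta)=1$. The flows of the fields $a\vartheta$, $a\in\C$, trivialize $f$ over any disc missing $\Sigma$. This proves 1).

For 2), take an isotopy $\varphi_\tau$ of $\C$, with compact support in $W\setminus\Sigma$, which near $x(0)$ is the translation by $x(\tau)-x(0)$. Use $\vartheta$ to lift it to an isotopy $\tilde\varphi_\tau$ of $E^\circ$, and set
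$$\Psi_\tau(z,y)=\Big(z\,\frac{x(0)-f(y)}{x(\tau)-\varphi_\tau(f(y))},\ \tilde\varphi_\tau(y)\Big).$$
The fraction equals $1$ near $f=x(0)$, so it is smooth and nowhere zero.
\end{proof}

We can therefore \emph{transport} cubes and relative cycles along paths in $\C\setminus\Sigma$. Any continuous family $h_\tau$ of cycles for the $\xi_{x(\tau)}$ realizes the transport, because $\Psi_\tau^{-1}h_\tau$ is a homotopy. In particular the periods of a transported cycle are obtained by analytic continuation in $x$.

For $c\in\Sigma$ let $p_c$ be the segment from $c$ to $0$, pushed slightly to its left so that it misses the other points of $\Sigma$. We choose these paths smooth, straight near their initial points, disjoint except at $0$, and such that $|x|$ is strictly decreasing along each.

For $L\ge1$ let $\HH_L$ be the truncated Hankel contour. It runs from $-L$ to $-1$, once counterclockwise around the unit circle, and back to $-L$, with $\arg s$ going from $-\pi$ to $\pi$.

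Let $A\in\W$ and let $h'$ be a cube for $(A,\xi_A)$. After a dilation we may assume that $\Re\xi_A<-1$ on its boundary. Take $L$ larger than the maximum of $\Re\xi_A$ on $h'$. For small $t\ne0$ consider
\begin{equation}\label{wall}
u=\frac st\,v_A+y,\qquad s\in\HH_L,\quad y\in h'.
\end{equation}
At such a point we have
\begin{equation}\label{alpha}
\alpha(u)=\alpha(y)\ \ (\alpha\in A),\qquad
\alpha(u)=\frac st\Big(\alpha(v_A)+t\,\frac{\alpha(y)}s\Big)\ \ (\alpha\notin A),
\end{equation}
so $u\in\A_\Delta$. Moreover $\xi_{x_A+t}(u)=s+\xi_A(y)$, which has negative real part on the boundary. Thus \eqref{wall} is a cube for $(\Delta,\xi_{x_A+t})$.

Take $x_A+t$ on the initial part of $p_{x_A}$, so that $\arg t=\arg t_A$, and transport this cube along $p_{x_A}$ to $x=0$. We call the result $w_A(h')$. If logarithms are given on $h'$, then \eqref{alpha} gives logarithms on $w_A(h')$, where $\arg t$ and $\arg\alpha(v_A)$ are taken in $(-\pi,\pi]$. The same construction applies to chains. It defines a linear map $w_A$ on relative homology, independent of the dilation, of $L$ and of $t$.

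\begin{definition}
The {\bf Hankel cube} $h_\M$ of $\M\in\mathcal M(\Delta)$ is a point if $r=0$. If $\M$ corresponds under \eqref{rec} to $\M'\in\mathcal M(A)$, it is $h_\M=w_A(h_{\M'})$, where $h_{\M'}$ is the Hankel cube for $(A,\xi_A)$.
\end{definition}

\begin{proposition}\label{basis}
For every local system $\LL$, the group $H_j(\A_\Delta,\A_\xi^-;\LL)$ is zero for $j\ne r$, and the map
$$\bigoplus_{\M\in\mathcal M(\Delta)}\LL(h_\M)\longrightarrow H_r(\A_\Delta,\A_\xi^-;\LL)$$
is an isomorphism.
\end{proposition}

\begin{proof}
For an open set $Y\subset E^\circ$ and $x\notin\Sigma$ put
$$G(Y,x)=H_*\big(\C^*\times Y,\ \{\Re z(x-f(y))<0\};\ \LL\big).$$
We have to compute $G(E^\circ,0)$. We use two facts.

(a) \emph{If $f:Y\to D$ is a trivial fibration over a round disc $D\ni x$, then $G(Y,x)=0$.} Indeed the open set $\{(z,w)\in\C^*\times D\mid\Re z(x-w)<0\}$ projects onto $\C^*$ with convex fibres. Its inclusion in $\C^*\times D$ is therefore a homotopy equivalence.

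(b) \emph{If $W'\subset W$ are open topological discs containing the same points of $\Sigma\cup\{x\}$, then $G(f^{-1}W',x)=G(f^{-1}W,x)$.} Indeed, after these points are removed, $W'\subset W$ is a homotopy equivalence, and the pair defining $G$ is locally trivial over $W$ by Lemma \ref{iso}. One puts the points back by Mayer--Vietoris.

\emph{Step 1: separating the points of $\Sigma$.} Let $D_0$ be a small disc around $0$. For $c\in\Sigma$ let $W_c$ be the union of $D_0$ with a thin neighbourhood of $p_c$. We choose them so that $W_c\cap\Sigma=\{c\}$, any two meet in $D_0$, and each $W_c$ as well as their union is a topological disc. By (b), (a) and Mayer--Vietoris,
$$G(E^\circ,0)=\bigoplus_{c\in\Sigma}G(f^{-1}W_c,0).$$
Let $D$ be a small disc centred at $c$, and let $x=c+t\in D$ be a point of $p_c$. By Lemma \ref{iso} and (b), transport along $p_c$ identifies $G(f^{-1}D,x)$ with the summand of index $c$.

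\emph{Step 2: separating the vertices over $c$.} Let $A$ run over the walls in $\W$ with $x_A=c$. Fix a Hermitian product and $\varepsilon>0$ such that the balls $|y-v_A|\le3\varepsilon$ are disjoint, and each meets only the hyperplanes through its centre. In these balls replace $\vartheta$ by
$$\vartheta-\chi\,\frac{(\vartheta,\,y-v_A)}{|y-v_A|^2}\,(y-v_A),$$
where the cutoff function $\chi$ is $1$ on the shell $\varepsilon\le|y-v_A|\le2\varepsilon$ and is supported near it. The new field is tangent to the hyperplanes, and on the shell it is orthogonal to $y-v_A$. If $D$ is small, $df$ is close to $1$ on it over $D$, and we rescale it so that $df=1$.

In $f^{-1}D\subset E^\circ$ let $Y_A$ be defined by $|y-v_A|<2\varepsilon$, and $Y'$ by $|y-v_A|>\varepsilon$ for all $A$. The flows of the new field trivialize $f$ over $D$, both on $Y'$ and on each $Y'\cap Y_A$. By (a) and Mayer--Vietoris,
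$$G(f^{-1}D,x)=\bigoplus_{x_A=c}G(Y_A,x).$$

\emph{Step 3: one vertex.} The arrangement $\{\alpha_1\}\cup A$ has complement $\C^*\times\A_A$ and has $v_A$ as its only vertex. It gives rise to the same set $Y_A$. The inclusion of $\C^*\times Y_A$ in this complement is a homotopy equivalence, so $\LL$ extends to it. Applying (b) and Step 2 to this arrangement, and using the coordinates $(s,y)$ of \eqref{wall}, we get
$$G(Y_A,x)=H_*\big(\C^*\times\A_A,\ \{\Re(s+\xi_A)<0\};\ \LL\big).$$
The group $\R_{>0}^2$ acts freely by dilating the two factors. The set $\{\Re(s+\xi_A)<0\}$ meets exactly the orbits contained in $\{\Re s<0\}\cup\{\Re\xi_A<0\}$, and it meets each of them in a convex set. So we may replace the pair by the product
$$(\C^*,\{\Re s<0\})\times(\A_A,\A^-_{\xi_A}).$$
Up to homotopy, $\C^*$ is obtained from the half plane by attaching the single cell $\HH_L$. Hence the product with $\HH_L$ is an isomorphism from $H_{*-1}(\A_A,\A^-_{\xi_A};\LL)$ onto $G(Y_A,x)$.

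For small $t$ the cubes \eqref{wall} built on the $h_{\M'}$ lie in $\C^*\times Y_A$, and they are these products. The statement now follows by induction.
\end{proof}

We turn to the periods. For $A\in\W$ put $b_A=\lambda_\Delta-\lambda_A$ and
$$e_A=\prod_{\alpha\notin A}\alpha(v_A)^{-\lambda_\alpha}.$$

\begin{lemma}\label{lead}
Let $h_x$ be the cube \eqref{wall}, with $x=x_A+t$. Let $\omega=d\log\alpha_1\wedge\theta$ with $\theta\in\OO_{A'}$, $A'\in\W$. Then $t^{-b_A}\langle h_x,\omega\rangle_{\xi_x}$ is holomorphic at $t=0$. Its value there is $0$ if $A'\ne A$, and is
$$\frac{e_A}{\Gamma(1+b_A)}\,\langle h',\theta\rangle_{\xi_A}\qquad\text{if }A'=A.$$
\end{lemma}

\begin{proof}
In the coordinates $(s,y)$ the chain $\hat h_x$ does not depend on $t$, and $|y|/|s|$ is bounded on it. By \eqref{alpha} the form $t^{-b_A}e^{\xi_x}\Phi\,\omega$ is holomorphic in $t$ near $0$, with uniform exponential decay.

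At $t=0$ each $d\log\alpha$ with $\alpha\notin A$ becomes $ds/s$. If $A'\neq A$, every basis of $A'$ contains such an $\alpha$, so the form vanishes. If $A'=A$ it becomes
$$e_A\;e^ss^{-b_A}\frac{ds}s\wedge e^{\xi_A}\prod_{\alpha\in A}\alpha^{-\lambda_\alpha}\,\theta .$$
The integral of this form does not change if we increase $L$ and add $[1,L]\cdot\partial h'$ to $h'$. As $L\to\infty$ the contribution of the cone tends to zero. So the integral is the product of the two separate integrals, and \eqref{hankel} applies.
\end{proof}

Put $\omega_\lambda=\sum_\alpha\lambda_\alpha\,d\log\alpha$. Using \eqref{rec}, define two endomorphisms $B=B_\Delta$ and $X$ of $\OO_\Delta$ by
$$B(d\log\alpha_1\wedge\theta)=\omega_\lambda\wedge\theta,\qquad X(d\log\alpha_1\wedge\theta)=x_A\,d\log\alpha_1\wedge\theta\qquad(\theta\in\OO_A).$$
The exponents in the next lemma are those of the determinant formula of Schechtman and Varchenko \cite{ScV}. We shall use Yuzvinsky's theorem \cite{Yu}: for an essential affine arrangement and generic $\lambda$, multiplication by $\omega_\lambda$ on the algebra generated by the forms $d\log\alpha$ is exact below the top degree.

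\begin{lemma}\label{eig}
We have $\operatorname{tr}B=\sum_{A\in\W}\mu(A)\,b_A$ and
$$\det(B+\nu)=\prod_{S\ni\alpha_1}(\lambda_S+\nu)^{d_S},$$
where $S$ runs over the complete sets containing $\alpha_1$.
\end{lemma}

\begin{proof}
Let $S$ be complete of rank $k$, and split $U^*=U_S^*\oplus S^\perp$. Pull forms back by $(y,y')\mapsto(\varepsilon y,y')$ and let $\varepsilon\to0$. This gives a surjective linear map
$$\rho_S:\OO_\Delta\longrightarrow\OO_S\otimes\OO_{\Delta/S}.$$
It sends $\omega_\sigma$, with the elements of $S$ written first, to $\omega_{\sigma\cap S}\otimes\omega_{\sigma\setminus S}$ if $|\sigma\cap S|=k$, and to $0$ otherwise.

For $A\in\W$ the map $\rho_A$ is, up to sign, the projection on the summand of index $A$ in \eqref{rec}. For $\theta\in\OO_A$, it takes the same value on all the forms $d\log\alpha\wedge\theta$ with $\alpha\notin A$, while $d\log\alpha\wedge\theta=0$ for $\alpha\in A$. So the diagonal block of $B$ of index $A$ is the scalar $b_A$. This gives the trace.

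Now let $\alpha_1\in S$. We claim that
\begin{equation}\label{inter}
\rho_S\,B_\Delta=(B_S\otimes1)\,\rho_S .
\end{equation}
Apply both sides to $d\log\alpha_1\wedge\omega_\tau$, where $\{\alpha_1\}\cup\tau$ is a basis. Then $|\tau\cap S|\le k-1$. If the inequality is strict, both sides vanish. Otherwise both give $\big(\sum_{\alpha\in S}\lambda_\alpha\,d\log\alpha\wedge\omega_{\tau\cap S}\big)\otimes\omega_{\tau\setminus S}$.

It suffices to prove the determinant formula for generic $\lambda$. Let $\iota$ be contraction with the Euler field. The map $\omega\mapsto(\iota\omega)|_E$ identifies $\OO_\Delta$ with the top degree of the algebra of logarithmic forms on $E^\circ$. It sends $(\lambda_\Delta-B)(d\log\alpha_1\wedge\theta)$ to $(\omega_\lambda\wedge\iota\theta)|_E$. By Yuzvinsky's theorem the multiples of $\omega_\lambda$ have codimension $\beta(\Delta)$ in the top degree. So $\lambda_\Delta$ is an eigenvalue of $B_\Delta$ of multiplicity at least $\beta(\Delta)$. Applying this to $S$ and using \eqref{inter}, we see that $\lambda_S$ is an eigenvalue of $B_\Delta$ of multiplicity at least $d_S$.

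The numbers $\lambda_S$ are distinct, so it remains to check that the $d_S$ add up to $\mu(\Delta)$. By \eqref{mob},
$$\sum_{S\ni\alpha_1}d_S=(-1)^{r-1}\sum_{T\not\ni\alpha_1}\mathfrak m(\emptyset,T)\sum_{S\supset T\cup\{\alpha_1\}}\mathfrak m(S,\Delta).$$
The inner sum is $1$ if $T\in\W$ and $0$ otherwise. So the total is $\sum_{A\in\W}\mu(A)=\mu(\Delta)$.
\end{proof}

Let $P_\Delta=P_\Delta(\xi,\lambda)$ be the matrix with entries $\langle h_\M,\omega_\N\rangle_\xi$, where $\M,\N\in\mathcal M(\Delta)$. The differential equation in the next proof is a case of the dynamical equations of \cite{FMTV}. The device of shifting the exponent is the one which gives Okubo's determinant formula \cite{Ok}.

\begin{proposition}\label{det}
For all $\lambda\in\C^\Delta$,
$$\det P_\Delta=\prod_{\M\in\mathcal M(\Delta)}\kappa_\M\ \prod_{S\ \mathrm{irreducible}}\Gamma(1+\lambda_S)^{-d_S}.$$
\end{proposition}

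\begin{proof}
Both sides are entire in $\lambda$, so we may assume that $\Re\lambda_\alpha>0$ for all $\alpha$. For an integer $\nu\ge0$ let $Y_\nu(x)$ be the matrix of the periods of the transported cubes, taken with $e^{\xi_x}\alpha_1^{-\nu}\Phi$ in place of $e^\xi\Phi$. The whole matrix is defined near $x=0$, and the rows indexed by $\mathcal M(A)$ are defined along $p_{x_A}$. We have $Y_0(0)=P_\Delta$, and differentiation under the integral sign gives
$$Y_{\nu+1}'=Y_\nu .$$
For $\theta\in\OO_A$ we have $d\xi_A\wedge\theta=0$. Hence
$$d\big(e^{\xi_x}\alpha_1^{-\nu}\Phi\,\theta\big)=e^{\xi_x}\alpha_1^{-\nu}\Phi\,\big((x-x_A)\,d\alpha_1-\omega_\lambda-\nu\,d\log\alpha_1\big)\wedge\theta ,$$
and Stokes' theorem gives $Y_\nu'\,(x-X)=Y_\nu\,(B+\nu)$. At $x=0$ the two relations give $Y_{\nu-1}(0)(-X)=Y_\nu(0)(B+\nu)$. Taking determinants, iterating and using Lemma \ref{eig}, we obtain
\begin{equation}\label{shift}
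\det P_\Delta\prod_{A\in\W}t_A^{\,\nu\mu(A)}=\det Y_\nu(0)\prod_{S\ni\alpha_1}\left(\frac{\Gamma(1+\lambda_S+\nu)}{\Gamma(1+\lambda_S)}\right)^{d_S}.
\end{equation}

We now let $\nu\to\infty$. Let $C$ be the block diagonal matrix with blocks $e_AP_A(\xi_A,\lambda)$. Denote by a superscript $A$ the rows indexed by $\mathcal M(A)$. By Lemma \ref{lead}, with $t=x-x_A$,
$$Y_0^A(x)=\frac{t^{\,b_A}}{\Gamma(1+b_A)}\big(C^A+O(t)\big),$$
and every $Y^A_\nu$ tends to $0$ at $x_A$. Therefore
$$Y_\nu^A(0)=\frac1{(\nu-1)!}\int_{p_{x_A}}(-x)^{\nu-1}\,Y^A_0(x)\,dx .$$
Since $|x|$ decreases strictly along the path, everything but its initial straight part contributes an exponentially smaller amount. Comparison with Euler's Beta integral then gives
$$Y_\nu^A(0)=\frac{t_A^{\,b_A+\nu}}{\Gamma(1+b_A+\nu)}\big(C^A+O(1/\nu)\big).$$
Substitute this in \eqref{shift} and use $\Gamma(1+a+\nu)\sim\nu!\,\nu^a$. By Lemma \ref{eig},
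$$\sum_{S\ni\alpha_1}d_S=\sum_{A\in\W}\mu(A),\qquad\sum_{S\ni\alpha_1}d_S\lambda_S=\sum_{A\in\W}\mu(A)\,b_A,$$
so the powers of $\nu!$ and of $\nu$ cancel. In the limit,
$$\det P_\Delta=\prod_{S\ni\alpha_1}\Gamma(1+\lambda_S)^{-d_S}\prod_{A\in\W}\big(t_A^{\,b_A}e_A\big)^{\mu(A)}\det P_A(\xi_A,\lambda).$$

We conclude by induction. If $\M$ corresponds to $\M'\in\mathcal M(A)$, then $\kappa_\M=t_A^{\,b_A}e_A\,\kappa_{\M'}$. If $\alpha_1\notin S$, the total exponent of $\Gamma(1+\lambda_S)^{-1}$ is
$$\beta(S)\sum_{A\in\W,\ A\supset S}\mu(A/S)=\beta(S)\,\mu(\Delta/S),$$
by \eqref{rec} for $\Delta/S$, ordered so that the image of $\alpha_1$ comes first.
\end{proof}

\begin{definition}
The number $\res^\lambda_\M(\psi)=\langle h_\M,\psi\rangle_\xi$ is the {\bf twisted residue} of the algebraic $r$-form $\psi$ at $\M$.
\end{definition}

Like the ordinary residue, it can be read off from a Laurent expansion. In the region $|\gamma_{k+1}|\ll|\gamma_k|$ each $\alpha\in A_k\setminus A_{k+1}$ is $a_\alpha\gamma_k$ times a function close to $1$. So there is a convergent expansion
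$$\Phi\,\psi=\prod_\alpha a_\alpha^{-\lambda_\alpha}\sum_{n\in\Z^r}c_n\prod_k\gamma_k^{-b_k-n_k}\ \omega_\M,$$
in which $\sum_kn_k$ takes only finitely many values.

\begin{proposition}\label{series}
There is $\varepsilon>0$ with the following property. If $0<|t_k|\le\varepsilon|t_{k+1}|$ for all $k<r$, then $\xi$ is regular, the class of $h_\M$ is that of the product of contours $t_k\gamma_k\in\HH_r$ $(1\le k\le r)$, and
$$\res^\lambda_\M(\psi)=\kappa_\M\sum_nc_n\prod_{k=1}^r\frac{t_k^{\,n_k}}{\Gamma(1+b_k+n_k)}.$$
\end{proposition}

\begin{proof}
The equation of a wall is a linear form in the $t_k$. For small $\varepsilon$ its last nonzero term dominates, so $\xi$ is regular.

On the product of contours, and on the cone over its boundary, we have $|\gamma_{k+1}/\gamma_k|\le r\varepsilon$. So the product lies in $\A_\Delta$, and this remains true as $t_1$ shrinks to $0$. By induction it is then a cube \eqref{wall} built on $h_{\M'}$, and the family obtained by varying $t_1$ realizes the transport.

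The expansion converges uniformly in the ratios $\gamma_{k+1}/\gamma_k$ on the chain, so we may integrate term by term. As in Lemma \ref{lead}, each term gives a product of integrals \eqref{hankel}.
\end{proof}

We now collect what has been proved.

\begin{theorem}\label{main}
Let $\Delta$ define any essential central complex arrangement, and let $\xi$ be any regular vector.

1) For every local system $\LL$, the homology of $(\A_\Delta,\A_\xi^-)$ is concentrated in degree $r$. It is the direct sum of the groups $\LL(h_\M)$, where $\M$ runs over the proper maximal nested sets.

2) For $\LL=\Z$ the map $H_r(\A_\Delta)\to H_r(\A_\Delta,\A_\xi^-)$ is an isomorphism sending $c_\M$ to $h_\M$. The matrix $\big(\res^0_\M(\omega_\N)\big)$ is the identity.

3) For all $\lambda\in\C^\Delta$,
$$\det\big(\res^\lambda_\M(\omega_\N)\big)=\prod_\M\kappa_\M\ \prod_{S\ \mathrm{irreducible}}\Gamma(1+\lambda_S)^{-\beta(S)\mu(\Delta/S)}.$$

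4) The no broken circuit forms have a dual basis in $H_r(\A_\Delta,\A_\xi^-;\LL_\lambda)$ if and only if $\lambda_S\notin\{-1,-2,\dots\}$ for every irreducible $S$.
\end{theorem}

\begin{proof}
Parts 1) and 3) are Propositions \ref{basis} and \ref{det}. Part 4) follows from them, since $d_S>0$ for $S$ irreducible.

For 2), we may assume by induction that $h_{\M'}$ is the class of the closed cycle $c_{\M'}$. With trivial coefficients, the cycle \eqref{wall} built on $c_{\M'}$ is the product of $c_{\M'}$ with a large circle in $\alpha_1$, which is $c_\M$. An isotopy of $\A_\Delta$ does not change this class. So $c_\M$ maps to $h_\M$, and by 1) the map is onto. It is injective because $\A^-_\xi$ has the homotopy type of a smooth affine variety of dimension $r-1$.

Shrinking the torus shows that $\int_{c_\M}e^{\xi_x}\omega_\N=\int_{c_\M}\omega_\N$. This does not depend on $x$, so it is given by Lemma \ref{lead} with $\lambda=0$. By induction it equals $(2\pi i)^r\delta_{\M\N}$.
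\end{proof}

{\bf Remarks.}
1) Parts 1) and 2) for $\LL=\Z$ give back the main theorem of \cite{DP}.

2) For general $\lambda$ the orthogonality survives in the leading term. The expansion of $\Phi\,\omega_\N$ at $\M$ is a power series in the ratios $\gamma_{k+1}/\gamma_k$, with $c_0=\delta_{\M\N}$. So Proposition \ref{series} gives
$$\kappa_\M^{-1}\res^\lambda_\M(\omega_\N)=\delta_{\M\N}\prod_k\Gamma(1+b_k)^{-1}+O\big(\max_k|t_k/t_{k+1}|\big).$$

3) In type $A_{n-1}$ the irreducibles correspond to the subsets of $\{1,\dots,n\}$ with $k\ge2$ elements, and $d_S=(k-2)!\,(n-k)!$.

4) The regularity of $\xi$ cannot be dropped. If $\Delta=\{\alpha_1,\alpha_2\}$, $\xi=\alpha_1$ and $\lambda_{\alpha_2}\notin\Z$, then the pair $(\A_\Delta,\A^-_\xi)$ has no homology with coefficients in $\LL_\lambda$. The real formulas of \cite{DT,MTV} also cover affine arrangements with a degenerate exponential, or with none. We do not extend those cases here.

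\section{The Jeffrey--Kirwan residue with complex exponents}

Suppose now that $U=V\otimes_\R\C$, that $\Delta\subset V$, and that some $u_0\in V^*$ is positive on $\Delta$. Orient $V^*$, and let $\nu_\M=\pm1$ according as the coordinates $\gamma_1,\dots,\gamma_r$ of $\M$ give this orientation or not. Let $C(\M)\subset V$ be the open cone spanned by the $\gamma_k$. We take $\xi\in V$ regular.

We first turn the contour of the inverse Laplace transform into a relative cycle. Let $Q\subset V^*$ be a compact convex body with $0$ in its interior, and let $g:Q\to V^*$ be a smooth map such that
\begin{enumerate}
\item[(i)] $\alpha(g(v))>0$ whenever $\alpha\in\Delta$ and $\alpha(v)=0$;
\item[(ii)] $\xi(g(v))<0$ for $v\in\partial Q$.
\end{enumerate}
Locally a constant map will do. In the interior take $u_0$. Near $v\in\partial Q$ add to $u_0$ a suitable vector of the smallest edge through $v$, on which $\xi$ is not identically zero. Both conditions are convex, so $g$ exists and is unique up to homotopy.

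On the cell $\{g(v)+iv\mid v\in Q\}$ no $\alpha$ takes a value in $\R_{\le0}$, and we use principal logarithms. We obtain a class
$$\delta(\xi)\in H_r(\A_\Delta,\A_\xi^-;\LL_\lambda),$$
independent of $Q$ and locally constant in $\xi$. It is the kind of cell that \cite{Yo} attaches to a chamber. As is done for $\lambda=0$ in \cite{BV}, we study its jumps across walls.

Orient the real space $K_\R=K\cap V^*$ so that $v_A$, followed by a positive basis of $K_\R$, is a positive basis of $V^*$. Let $\delta_A$ be the class just defined for $(A,\xi_A)$.

\begin{lemma}\label{jump}
Let $c\in\Sigma$ and let $t>0$ be small. Subtract from $\delta(\xi_{c+t})$ the transport of $\delta(\xi_{c-t})$ through the upper half plane. The result is the sum, over the $A\in\W$ with $x_A=c$, of the cycles \eqref{wall} built on $h'=\delta_A$.
\end{lemma}

\begin{proof}
In this proof $A$ runs over the walls in $\W$ with $x_A=c$, so that $\xi_A=\xi_c$. Represent $\delta_A$ by a map $g_A$ on a ball $Q'\subset K_\R$, with $\xi_c(g_A)<-1$ on $\partial Q'$. Let $L\ge1$ exceed the maximum of $\Re\xi_c$ on all the $\delta_A$.

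Choose $N$ so large that the discs $\pm Nv_A+Q'$ are disjoint, that no $\alpha\notin A$ vanishes on them, and that $zv_A+\delta_A\subset\A_\Delta$ for $|z|\ge N$. Let $Q$ be the intersection of the slab $|\alpha_1|\le N$ with a large ball. The discs then lie in the two flat faces of $Q$.

If $\xi_c$ vanishes on an edge $S^\perp\neq0$, then $\xi\in U_S+\C\alpha_1$. Since $\xi$ is regular, $S$ is one of our walls $A$. The line $A^\perp$ meets $\partial Q$ only at the centres of two of the discs. So there is a map $g$ on $Q$ which satisfies (i), equals $g_A(y)$ at $\pm Nv_A+y$ for $y\in Q'$, and has $\xi_c(g)<0$ on the rest of $\partial Q$. Let $Z$ be the cell $g(v)+iv$. For all small complex $t$,
$$\partial Z\equiv\sum_A\big((iNv_A+\delta_A)-(-iNv_A+\delta_A)\big)\quad\text{modulo }\A^-_{\xi_{c+t}}.$$

Assume $0<N|t|<1$. Let $\ell^\pm$ be paths in the region $\{|z|\ge N,\ \Re tz\le1\}$, going from $\pm iN$ to the half plane $\Re tz\le-L$. Writing $\ell\times\delta_A$ for the chain $\{zv_A+y\mid z\in\ell,\ y\in\delta_A\}$, we get a relative cycle for $\xi_{c+t}$:
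$$Z+\sum_A(\ell^+-\ell^-)\times\delta_A .$$
If $t$ is real and the paths are the horizontal segments from $\pm iN$ to $\pm iN-L/t$, this cycle represents $\delta(\xi_{c+t})$. Indeed, subtract from $g$ the vector $(L/t)v_A$ times a cutoff function which is $1$ on the two discs of $A$ and is supported near them. The new map satisfies (i) and (ii) for $\xi_{c+t}$, and the linear homotopy from $g$ to it gives the required homology.

We start the paths with $\arg z=\pm\pi/2$. For $t<0$ both horizontal paths end with argument close to $0$. When $\arg t$ decreases from $\pi$ to $0$, their ends turn until the argument is close to $\pi$. For $t>0$, on the other hand, the horizontal paths $\ell^\pm$ end with argument close to $\pm\pi$.

So in the difference the terms $Z$ and $\ell^+$ cancel. What remains is the product of $\delta_A$ with a path along which $\arg z$ goes from $-\pi$ to $\pi$. This path is homotopic to $t^{-1}\HH_L$.

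It remains to compare the logarithms. At $z=-iN$ the principal argument of an $\alpha\notin A$ is close to $-\pi/2$ if $\alpha(v_A)>0$, and close to $\pi/2$ if $\alpha(v_A)<0$. This agrees with \eqref{alpha}, where $\arg t=0$ and $\arg\alpha(v_A)\in\{0,\pi\}$.
\end{proof}

\begin{theorem}\label{JK}
For every $\lambda\in\C^\Delta$ and every regular $\xi\in V$,
$$\delta(\xi)=\sum_{\M\,:\ \xi\in C(\M)}\nu_\M\,h_\M .$$
\end{theorem}

\begin{proof}
For $x\ll0$ we have $\xi_x(u_0)<0$. We may then take $g=u_0$, and the whole cell lies in $\A^-_{\xi_x}$. So $\delta(\xi_x)=0$.

Let $x$ increase to $0$, and apply Lemma \ref{jump} at each point $c<0$ of $\Sigma$. For such a point the path $p_c$ passes above the later points of $\Sigma$. Hence
$$\delta(\xi)=\sum_{A\in\W,\ t_A>0}w_A(\delta_A).$$
The result follows by induction, since $\xi\in C(\M)$ means that $t_A>0$ and $\xi_A\in C(\M')$.
\end{proof}

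For $\lambda=0$, Theorems \ref{JK} and \ref{main} show that $\delta(\xi)$ is the Jeffrey--Kirwan cycle $\sum\nu_\M c_\M$ of \cite{DP}. For general $\lambda$ we obtain a residue formula for the multivariate spline with complex exponents.

Let $du$ be a positive translation invariant volume form on $V^*$. For $\Re\lambda_\alpha>0$, let $T_\lambda$ be the density, for the dual measure on $V$, of the image of the measure
$$\prod_\alpha\frac{s_\alpha^{\lambda_\alpha-1}\,ds_\alpha}{\Gamma(\lambda_\alpha)}\quad\text{on }\R_{>0}^\Delta$$
under the map $s\mapsto\sum_\alpha s_\alpha\alpha$.

\begin{corollary}
If $\Re\lambda_\alpha>r$ for all $\alpha$ and $\xi$ is regular, then
$$T_\lambda(\xi)=\sum_{\M\,:\ \xi\in C(\M)}\nu_\M\,\res^\lambda_\M(du).$$
The right hand side continues $T_\lambda(\xi)$ to an entire function of $\lambda$.
\end{corollary}

\begin{proof}
The Laplace transform of $T_\lambda$ is $\Phi$. So
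$$T_\lambda(\xi)=\frac1{(2\pi i)^r}\int_{u_0+iV^*}e^\xi\Phi\,du .$$
Extend $g$ to $V^*$ by homogeneity outside $Q$. Then the chain $\hat\delta(\xi)$ is $\{g(v)+iv\mid v\in V^*\}$. Deform it to $u_0+iV^*$, first through $\tau u_0+g(v)+iv$ and then through $u_0+\tau g(v)+iv$, with $0\le\tau\le1$.

Throughout, $\Re\xi$ is bounded above and the arguments of the $\alpha$ are bounded. By (i), $|\alpha(v)|$ is bounded below wherever $\alpha(g(v))\le0$. Hence every $|\alpha|$ is bounded below throughout the deformation. Also $\max_\alpha|\alpha|$ is at least a constant times $|v|$. So the integrand is $O(|v|^{-r-\eta})$ for some $\eta>0$, and Stokes' theorem gives $T_\lambda(\xi)=\langle\delta(\xi),du\rangle_\xi$. Now apply Theorem \ref{JK}.
\end{proof}

\end{document}
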